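\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kk}{\widehat{k}}
\newcommand{\lala}{\widehat{\lambda}}
\newcommand{\res}{\operatornamewithlimits{Res}}
\DeclareMathOperator{\iber}{iBer}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ParHom}{ParHom}
\DeclareMathOperator{\ParEnd}{ParEnd}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\Ver}{Ver}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

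\title[The parabolic Verlinde formula]{The parabolic Verlinde formula: wall-crossing along a Hecke correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the parabolic Verlinde formula, including its residue form due to Szenes and Trapeznikova, in every rank and every genus $g\ge1$. We cross the walls between the two ends of a Hecke correspondence. A suitable integral vanishes at one end, and at the other end it is the integral we want. This makes the affine Weyl symmetry argument and the separate treatment of rank 2 unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Verlinde formula}
Fix a smooth complex projective curve $C$ of genus $g\ge1$, a point $p\in C$ and a rank $r$. For $c\in\R^r$ and $J\subset\{1,\dots,r\}$ put $c_J=\sum_{j\in J}c_j$. Call $J$ \emph{nontrivial} if it is nonempty and proper, and call $c$ \emph{regular} if $c_J\notin\Z$ for all nontrivial $J$. The regular points of the simplex
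\[
\Delta=\Big\{c\in\R^r \;\Big|\; c_1>\dots>c_r>c_1-1,\ \sum c_i=0\Big\}
\]
fall into finitely many connected components, the \emph{chambers}. A regular $c\in\Delta$ determines a smooth projective moduli space $P_0(c)$ of stable parabolic bundles with trivial determinant and a full flag at $p$. It carries line bundles $\LL(k;\lambda)$, indexed by an integer $k>0$ and a vector $\lambda\in\Z^r$ with $\sum\lambda_i=0$ (see \S\ref{sec:par}). Put
\[
\rho=\tfrac12(r-1,r-3,\dots,1-r),\quad \lala=\lambda+\rho,\quad \kk=k+r,\quad N_{r,k}=r^g\,\kk^{(r-1)(g-1)} .
\]
The \emph{parabolic Verlinde formula} states that if $\lambda/k\in\Delta$ lies in the closure of the chamber of $c$, then $\chi(P_0(c),\LL(k;\lambda))$ equals
\begin{equation}\label{ver}
\Ver(k,\lambda)=N_{r,k}\sum_\xi\frac{(-\ii)^{\binom r2}\,e^{2\pi\ii\langle\lala,\xi\rangle}}{\prod_{i<j}\big(2\sin\pi(\xi_i-\xi_j)\big)^{2g-1}} .
\end{equation}
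Here $\xi$ runs over the $r$-tuples of distinct elements of $\kk^{-1}\Z/\Z$ with $\xi_r=0$.

Szenes and Trapeznikova \cite{SzT} obtained this from a more precise theorem, which expresses the Euler characteristic as an iterated residue. We restate it as Theorem \ref{main}, and give a simpler proof of both that theorem and the Verlinde formula.

\subsection{The argument in rank 2}
Let $M$ be the moduli space of stable parabolic bundles of rank 2 and degree 0. Riemann--Roch reduces the problem to integrals $\int_M e^\theta\psi(z)$, where $\theta$ is the class of the determinant line bundle and $z$ is the difference of the Chern classes of the two flag lines.

Choose a second point $q\in C$, and consider pairs $W^-\subset W$ of parabolic bundles of degrees 0 and 1 which differ only at $q$. Their stability depends on a parameter $0<t<1$. For $t$ near 0 the pairs form a $\PP^1$-bundle over the moduli space of the bundles $W$. For $t$ near 1 they form a $\PP^1$-bundle over $M$.

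Now integrate the analogue of $e^\theta\varphi(z)$ built from $W$ alone. At the first end this class is pulled back from the base, so its integral is zero. At the second end, integration along the fibers gives $e^\theta\varphi(z)\cdot2\sinh(z/2)/z$. There is one wall in between, and it contributes an integral over a product of two Jacobians. The result is
\[
\int_M e^\theta\varphi(z)\,\frac{2\sinh(z/2)}{z}=(-1)^g\res_{z=0}\frac{e^{-z/2}\varphi(z)}{z^{2g}} .
\]
The series $2\sinh(z/2)/z$ is invertible. Hence, for every $\psi$,
\[
\int_M e^\theta\psi(z)=(-1)^{g-1}\res_{z=0}\frac{\psi(z)}{z^{2g-1}(1-e^z)} .
\]
In rank $r$ the argument is the same. The invertible series is a divided difference of the exponential function, and the wall terms are known by induction.

\subsection{Contents of the paper}
In \S\ref{sec:par} we fix notation and list the standard facts we use. In \S\ref{sec:res} we define a residue functional by a recursion in one variable, state the main theorem, and compute the jump of the functional at a wall. In \S\ref{sec:wall} we compute the jump of the integrals. The argument sketched above is carried out in \S\ref{sec:hecke}. In \S\ref{sec:sum} the residue theorem on a cylinder turns the result into the sum \eqref{ver}.

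\subsection{Historical remarks}
The Verlinde formula has been proved using conformal blocks \cite{TUY,F}, symplectic geometry \cite{JK,BL,AMW}, and the K-theory of the stack of bundles \cite{TW}. Wall-crossing was first used by Thaddeus \cite{Th1}, in rank 2.

The work closest to ours is \cite{SzT}, from which we take the plan of matching geometric and combinatorial wall-crossing terms by induction on the rank. There, this matching determines the answer up to one polynomial. That polynomial is shown to vanish by proving affine Weyl antisymmetry properties of both sides, and rank 2 needs a separate argument. Moreira \cite{Mo}, using vertex algebras, has shown that wall-crossing, Hecke isomorphisms, flag bundle structures and Weyl symmetry determine all tautological integrals.

Several other ingredients are also known. The Hecke correspondence is due to Narasimhan and Ramanan \cite{NR}. Bertram and Szenes \cite{BSz} applied it to the rank 2 Verlinde formula, and Boden and Yokogawa \cite[\S5]{BY} realized it as a chain of parabolic wall-crossings. The flips were described in \cite{BH} and \cite[\S7]{Th2}; we construct them by an elementary modification, as in \cite{Th1}. Formula \eqref{A} below is the residue form of Witten's volume formula \cite{W,JK}, and the Riemann--Roch step follows \cite{Sz0,JK}. Our comparison of the two ends is related to the periodicity argument of Jeffrey and Kirwan \cite{JK}. Lemma \ref{sum} is a type A version of the residue theorem of \cite{Sz2}, and the estimate \eqref{window} corresponds to the one in \cite[\S10]{SzT}.

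The step which, to our knowledge, is new is the induction of \S\ref{sec:hecke}. Compared with \cite{SzT}, the proof is simpler in the following ways.
\begin{itemize}
\item It uses no Weyl symmetry, finite or affine, and the induction starts in rank 1.
\item All degrees are treated together, so the wall terms need not be moved to degree 0 by Hecke isomorphisms.
\item A wall is crossed by one blow-up, in ordinary cohomology. There is no master space and no equivariant K-theory.
\item The combinatorics consists of two short inductions, Lemmas \ref{jump} and \ref{sum}. The second gives the sum \eqref{ver} and settles the $\rho$-shift at the same time.
\end{itemize}
Apart from textbook intersection theory, the proof of the Verlinde formula uses only the foundational facts (P1) and (P2) below. One further result, from \cite{Sz1}, is quoted in order to state Theorem \ref{main} for an arbitrary diagonal basis, as it is in \cite{SzT}.

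\section{Parabolic bundles}\label{sec:par}

\subsection{Definitions}
Fix a point $q\ne p$ of $C$ and let
\[
\A=\{c\in\R^r\mid c_1>\dots>c_r>c_1-1\}.
\]
For $c\in\A$ define $d\in\Z$ and $t\in[0,1)$ by
\[
c_1+\dots+c_r+t=d .
\]
A \emph{parabolic bundle of weight $c$} consists of a vector bundle $W$ of rank $r$ and degree $d$, a full flag $W_p=W^1\supset\dots\supset W^{r+1}=0$ and, if $t>0$, a one-dimensional quotient $W_q\to Q$. We give the line $L_i=W^i/W^{i+1}$ the weight $c_i$, the line $Q$ the weight $t$, and the rest of $W_q$ the weight 0. As in \cite{SzT}, these weights are the negatives of the usual ones, up to a constant at each point.

Subbundles and quotients inherit flags and weights. For a subbundle $W'$, let $S$ be the set of $i$ for which $W'_p\cap W^i\to L_i$ is nonzero. Let $\epsilon=1$ if $t>0$ and $W'_q\to Q$ is nonzero, and $\epsilon=0$ otherwise. Put
\begin{equation}\label{pardeg}
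\pardeg_c W'=\deg W'-c_S-\epsilon t .
\end{equation}
Thus $\pardeg_cW=0$. The bundle $W$ is \emph{stable} (\emph{semistable}) if \eqref{pardeg} is negative (nonpositive) for all nonzero proper subbundles. If \eqref{pardeg} vanishes, then either $\epsilon=0$ and $c_S\in\Z$, or $\epsilon=1$ and the coordinates of $c$ outside $S$ have integer sum. So for regular $c$, semistability is the same as stability.

The sheaf $\ParHom(A,B)\subset\Hom(A,B)$ consists of the maps which do not raise weights. The quotient is supported at $p$ and $q$. At each of these points it is filtered by the spaces of maps from a graded piece of $A$ to a graded piece of $B$ of strictly larger weight.

We use the following standard facts \cite{MS,MY,Y}.
\begin{itemize}
\item[(P1)] For regular $c$, the stable bundles have a smooth projective moduli space $M(c)$. Since scalars act on $L_1$ with weight one, there is a universal family, unique up to a line bundle on $M(c)$ (cf. \cite[\S3]{BY}). For $c\in\Delta$, the locus $P_0(c)\subset M(c)$ of bundles with trivial determinant is smooth of dimension $(r^2-1)(g-1)+\binom r2$.
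\item[(P2)] The space $\Ext^1(A,B)=H^1(\ParHom(A,B))$ classifies parabolic extensions, and $T_WM(c)=\Ext^1(W,W)$. Semistable parabolic bundles of parabolic degree 0 form an abelian category, whose simple objects are the stable ones.
\end{itemize}

All our constructions make sense with $\{1,\dots,r\}$ replaced by a subset $I$. We write $c|I=(c_i)_{i\in I}$. The standard basis vectors are denoted by $\ee_i$, and $\ee_I=\sum_{i\in I}\ee_i$.

\subsection{Tautological classes}\label{sec:taut}
For a family $U$ on $X\times C$, with projection $\pi$ to $X$, define classes in $H^2(X)$ by
\[
x_i=c_1(L_i),\qquad y=c_1(Q),\qquad \theta=-\pi_*\ch_2(U).
\]
The $x_i$ are the Chern roots of $U_p$, and hence also of $U_q$. Twisting $U$ by a line bundle on $X$ of class $u$ adds $u$ to each $x_i$ and to $y$, and subtracts $ud$ from $\theta$.

We say that a function has \emph{charge $d$} if adding $u$ to all its variables multiplies it by $e^{ud}$. Let $f$ be a holomorphic germ at 0 of charge $d$, in the variables $x$ if $t=0$, and in $x,y$ if $t>0$. Then the class $e^\theta f$ is unchanged by twisting. For regular $c\in\A$ we may therefore define
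\[
V_c(f)=\sigma_{r,d}\int_{M(c)}e^\theta f,\qquad \sigma_{r,d}=(-1)^{\binom r2(g-1)+(r-1)d}.
\]
If $r=1$, then $M(c)$ is a Jacobian. For the Poincar\'e bundle trivialized at $p$, the classes $x_1$ and $y$ vanish, and $\theta$ is the class $\eta$ of the theta divisor. Since $\int e^{m\eta}=m^g$, we get $V_c(f)=f(0)$ in rank 1.

For a vector bundle $G$ on $X\times C$, Grothendieck--Riemann--Roch reads
\[
\ch_m(\pi_!G)=(1-g)\ch_m(G_p)+\pi_*\ch_{m+1}(G).
\]
Applying this to $G$ and $G^*$, we find
\begin{equation}\label{grr}
\ch(\pi_!G)+\ch\big((\pi_!G^*)^*\big)=(2-2g)\ch(G_p).
\end{equation}
It also shows that the line bundle
\[
\LL(k;\lambda)=\det(U_p)^{k(1-g)}\otimes\det(\pi_!U)^{-k}\otimes L_1^{\lambda_1}\otimes\dots\otimes L_r^{\lambda_r}
\]
on $P_0(c)$ has first Chern class $k\theta+\langle\lambda,x\rangle$. Finally, put
\[
D(x)=\prod_{i<j}(x_i-x_j),\qquad w(x)=\prod_{i<j}2\sinh\frac{x_i-x_j}2,
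\]
and let $D_I$ be the product defining $D$, restricted to $i,j\in I$.

\section{The residue formula and the main result}\label{sec:res}

\subsection{The residue functional}
Let $\mathcal F_d$ be the space of meromorphic germs at $0\in\C^r$ of charge $d$ with poles only on the hyperplanes $x_i=x_j$. Let $c\in\R^r$ be regular with $\sum c_i=d\in\Z$; we do not require $c\in\A$. We define a functional $R_c$ on $\mathcal F_d$ as follows. For $r=1$ put $R_c(F)=F(0)$. For $r>1$ write $x'=(x_1,\dots,x_{r-1})$ and put
\begin{equation}\label{rec}
R_c(F)=\sum_{i<r}R_{c^i}(F_i),
\end{equation}
where
\[
c^i=(c_1,\dots,c_{r-1})+c_r\ee_i,\qquad F_i(x')=\res_{v=0}\frac{e^{-\lfloor c_r\rfloor v}}{1-e^v}\,F(x',x_i+v).
\]
The subset sums of $c^i$ are the sums $c_S$ over those $S$ which do not separate $i$ from $r$, so $c^i$ is regular. Also, $F_i$ is again a germ of charge $d$ with poles on the diagonals.

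By induction, $R_c$ is locally constant in $c$, and
\begin{equation}\label{period}
R_{c+\ee_j}(e^{x_j}F)=R_c(F).
\end{equation}
Indeed, replacing $(c,F)$ by $(c+\ee_j,e^{x_j}F)$ replaces $(c^i,F_i)$ by $(c^i+\ee_m,e^{x_m}F_i)$, where $m=j$ if $j<r$, and $m=i$ if $j=r$.

\subsection{Diagonal bases and the main result}
We translate \eqref{rec} into the notation of \cite{SzT}. Let $\bb=(\beta_1,\dots,\beta_{r-1})$ be an ordered basis of $\{a\in\R^r\mid\sum a_i=0\}$ consisting of roots $\alpha^{ij}=\ee_i-\ee_j$. For $c=\sum s_j\beta_j$ put $[c]_\bb=\sum\lfloor s_j\rfloor\beta_j$. For $F\in\mathcal F_0$ put, in the coordinates $z_j=\langle\beta_j,x\rangle$,
\[
\iber_\bb[F](a)=\res_{z_1=0}\cdots\res_{z_{r-1}=0}\frac{F(x)\,e^{\langle a,x\rangle}}{\prod_j(1-e^{z_j})} .
\]
The \emph{flag} of $\bb$ is formed by the spans of its final segments. A \emph{diagonal basis} is a set $\DD$ of $(r-1)!$ such ordered bases, in which no reordering of one member has the flag of another member. Szenes \cite{Sz1} proved that for regular $c$, the sum $\sum_{\bb\in\DD}\iber_\bb[F](a-[c]_\bb)$ is independent of the diagonal basis $\DD$.

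The $(r-1)!$ bases $(\alpha^{2,i_2},\dots,\alpha^{r,i_r})$ with $i_j<j$ form a diagonal basis. Indeed, suppose a reordering of $\bb$ has the flag of $\bb'$. Then $\bb$ contains the last root of $\bb'$, which is the only root of either basis involving the index $r$. Dividing by this root and repeating, we get $\bb=\bb'$. Since $c=(c^i,0)+c_r\alpha^{r,i}$, unwinding \eqref{rec} gives exactly the sum over this diagonal basis. Hence, for every $\DD$,
\begin{equation}\label{translate}
\sum_{\bb\in\DD}\iber_\bb[F](a-[c]_\bb)=R_c\big(e^{\langle a,x\rangle}F\big).
\end{equation}

We can now state the main theorem of \cite{SzT}. Put $\tilde N_{r,k}=(-1)^{\binom r2(g-1)}N_{r,k}$.

\begin{theorem}\label{main}
Let $k\in\Z^{>0}$ and $\lambda\in\Z^r$ satisfy $\lambda/k\in\Delta$. Let $c,\widehat c\in\Delta$ be regular points whose chambers contain $\lambda/k$ and $\lala/\kk$, respectively, in their closures. Then for every diagonal basis $\DD$,
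\begin{equation}\tag{I}
\chi(P_0(c),\LL(k;\lambda))=\tilde N_{r,k}\sum_{\bb\in\DD}\iber_\bb\big[w^{1-2g}(x/\kk)\big]\big(\lala/\kk-[c]_\bb\big)
\end{equation}
and
\begin{multline}\tag{II}
\sum_{\bb\in\DD}\iber_\bb\big[w^{1-2g}(x/\kk)\big]\big(\lala/\kk-[c]_\bb\big)\\
=\sum_{\bb\in\DD}\iber_\bb\big[w^{1-2g}(x/\kk)\big]\big(\lala/\kk-[\,\widehat c\,]_\bb\big).
\end{multline}
Moreover, both sides of \textup{(I)} equal $\Ver(k,\lambda)$.
\end{theorem}

By \eqref{translate}, the two sums in (II) are $R_c(H)$ and $R_{\widehat c}(H)$, where
\begin{equation}\label{H}
H(x)=e^{\langle\lala,x\rangle/\kk}\,w(x/\kk)^{1-2g}.
\end{equation}
Diagonal bases will not appear again.

\subsection{The walls}
Fix a partition $\{1,\dots,r\}=I\sqcup J$ into nontrivial subsets, and an integer $l$. For $F\in\mathcal F_d$ put
\[
TF(x)=\frac1{2\pi\ii}\oint_{|u|=\varepsilon}e^{-lu}F(x+u\ee_J)\,\mathrm du,\qquad |x|\ll\varepsilon\ll1 .
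\]
The germ $TF$ has no poles along $x_i=x_j$ for $i\in I$, $j\in J$. A shift of $u$ shows that it has charge $l$ in the variables indexed by $J$, and hence charge $d-l$ in the others. The operator $T$ commutes with multiplication by functions of the differences within $I$ and within $J$. We also apply $T$ to functions of $(x,y)$; then $y$ is not shifted, and is counted with $I$.

\begin{lemma}\label{jump}
Let $\sum c_i=d$ and $c_J=l$, and suppose that $I$ and $J$ are the only nontrivial subsets on which $c$ has integer sum. Let $c^\pm$ be points near $c$, with sum $d$, such that $c^-_J<l<c^+_J$. Then
\[
R_{c^+}(F)-R_{c^-}(F)=R_{c|I}\,R_{c|J}\,(TF),
\]
where each functional on the right acts in its own variables.
\end{lemma}

\begin{proof}
Exchanging $(J,l)$ with $(I,d-l)$ changes the sign of both sides, because $F(x+u\ee_J)=e^{ud}F(x-u\ee_I)$. So we may assume $r\in J$. We use induction on $|J|$.

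Let $J=\{r\}$. The points $c^i=c|I+l\ee_i$ are regular, so the only thing that jumps in \eqref{rec} is $\lfloor c_r\rfloor$. We have $e^{-lv}-e^{-(l-1)v}=e^{-lv}(1-e^v)$. By \eqref{period}, the jump is therefore
\[
\sum_{i<r}R_{c|I+l\ee_i}\Big(\res_{v=0}e^{-lv}F(x',x_i+v)\Big)
=R_{c|I}\Big(\sum_{i<r}\res_{u=x_i}e^{-lu}F(x',u)\Big).
\]
The last sum of residues is $TF(x',0)=R_{c|J}(TF)$.

Let $|J|>1$. Then $c_r\notin\Z$, so the $F_i$ are the same for $c^+$ and $c^-$. For $i\in I$ the point $c^i$ is regular, and the $i$th term of \eqref{rec} does not jump. For $i\in J\setminus\{r\}$ the point $c^i$ satisfies the hypothesis for the partition $I\sqcup(J\setminus\{r\})$, so the $i$th term jumps by $R_{c|I}R_{(c|J)^i}(T(F_i))$. Exchanging the integrals over $u$ and $v$ gives $T(F_i)=(TF)_i$. Now sum over $i$ and use \eqref{rec} for $c|J$.
\end{proof}

\section{Wall-crossing in parabolic moduli spaces}\label{sec:wall}

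In this section $c\in\A$ has $t>0$, and there is exactly one nontrivial $J$ with $c_J\in\Z$. Let $l=c_J$, and let $I$ be the complement of $J$. Choose $c^\pm$ near $c$ with $c^-_J<l<c^+_J$, and write $M_\pm=M(c^\pm)$. The weights $c|I$ and $c|J$ are regular. Let $A$ and $B$ be the universal families on the two factors of
\[
Z=M(c|I)\times M(c|J).
\]
Thus $A$ has degree $d-l$ and carries the quotient $Q$, while $B$ has degree $l$ and no structure at $q$. Put
\[
K(x,y)=\Big(\frac{D}{D_ID_J}\Big)^{2g-1}\prod_{j\in J}(y-x_j).
\]

\begin{proposition}\label{wall}
For every holomorphic germ $f(x,y)$ of charge $d$,
\[
V_{c^+}(f)-V_{c^-}(f)=V_{c|I}\,V_{c|J}\,\big(T(f/K)\big).
\]
\end{proposition}

Note that $T(f/K)$ is holomorphic at 0. The proof occupies the rest of this section.

\subsection{The extension bundles}
By (P2) there are no nonzero parabolic maps between members of the families $A$ and $B$, in either direction. So $N_+=\Ext^1(A,B)$ and $N_-=\Ext^1(B,A)$ are vector bundles on $Z$. With $i$ running over $I$ and $j$ over $J$, the description of $\ParHom$ gives
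\begin{align*}
\ch N_+&=-\ch\pi_!\Hom(A,B)+\sum_{j<i}e^{x_j-x_i},\\
\ch N_-&=-\ch\pi_!\Hom(B,A)+\sum_{i<j}e^{x_i-x_j}+\sum_je^{y-x_j}.
\end{align*}
Since $\deg A=c_I+t$ and $\deg B=c_J$, the ranks are
\[
n_+=\sum_{i,j}\big(g-1+\{c_i-c_j\}\big)+|J|t,\qquad
n_-=\sum_{i,j}\big(g-1+\{c_j-c_i\}\big)+|J|(1-t),
\]
where braces denote fractional parts. Both are positive. By \eqref{grr},
\[
\ch(N_+\oplus N_-^*)=(2g-1)\sum_{i,j}e^{x_j-x_i}+\sum_je^{x_j-y}.
\]
Let $\nu$ and $\mu$ run over the Chern roots of $N_+$ and $N_-$. It follows that
\begin{equation}\label{euler}
\begin{split}
\prod(\nu+u)\prod(\mu-u)&=(-1)^{n_-}\prod_{i,j}(u+x_j-x_i)^{2g-1}\prod_j(u+x_j-y)\\
&=(-1)^{\kappa}K(x+u\ee_J,y).
\end{split}
\end{equation}
Here $\kappa=n_--\#\{(i,j)\mid i<j\}-|J|=|I||J|(g-1)+|I|l-|J|(d-l)$, so that
\begin{equation}\label{sign}
(-1)^\kappa\,\sigma_{r,d}=\sigma_{|I|,d-l}\,\sigma_{|J|,l}.
\end{equation}

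\subsection{The flip}
Let $\PP(N_\pm)$ be the bundles of lines in $N_\pm$, and let $h_\pm$ be their hyperplane classes.

By \eqref{pardeg}, a nonzero proper subbundle with $\pardeg_c=0$ has the numerical type of $A$ or of $B$. Type $A$ destabilizes for $c^+$, and type $B$ destabilizes for $c^-$. For all other subbundles, the sign of \eqref{pardeg} is the same at $c$ and at $c^\pm$. So $M_+\setminus M_-$ consists of the $c$-semistable bundles having a subbundle of type $B$ and none of type $A$. This subbundle and its quotient are semistable with regular weights, hence stable. By (P2), these bundles are exactly the nonsplit extensions
\[
0\to B\to W\to A\to0,
\]
and $W$ determines $A$, $B$ and the extension class up to a scalar. Thus the universal extension of $A$ by $B\otimes\mathcal O(h_+)$ defines an injective morphism $\PP(N_+)\to M_+$ with image $M_+\setminus M_-$.

Let $\mathcal K\subset\ParEnd W$ be the subsheaf preserving $B$. The space $H^1(\mathcal K)$ of first-order deformations of the pair $B\subset W$ is the tangent space of $\PP(N_+)$. The quotient of $\ParEnd W$ by $\mathcal K$ is $\ParHom(B,A)$, which has no sections. Hence the sequence
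\[
0\to H^1(\mathcal K)\to\Ext^1(W,W)\to\Ext^1(B,A)\to0
\]
is exact. So $\PP(N_+)$ is embedded in $M_+$, with normal bundle $N_-\otimes\mathcal O(-h_+)$. In the same way, $M_-\setminus M_+=\PP(N_-)$ has codimension $n_+$. In particular, $M_+\cap M_-$ is dense in both spaces.

Let $X$ be the blow-up of $M_+$ along $\PP(N_+)$. Its exceptional divisor $E$ satisfies
\[
E=\PP(N_+)\times_Z\PP(N_-),\qquad [E]|_E=-h_+-h_- .
\]
Pull the universal family $U$ back to $X\times C$. Up to a twist, its restriction to $E\times C$ is the universal extension. Let $U'$ be the kernel of the map from $U$ onto the quotient of this extension. It is a family of parabolic bundles, in which the lines $Q$ and $L_i$, $i\in I$, have been twisted by $\mathcal O(-E)$, while the lines $L_j$, $j\in J$, are unchanged.

We claim that all members of $U'$ are $c^-$-stable. This is clear away from $E$. Take a disc with coordinate $s$ which meets $E$ transversally at $s=0$. Over it, choose local frames of $U$ adapted to the flags and, at $s=0$, to the subbundle $B$. Frames of $U'$ are obtained by multiplying the vectors belonging to $A$ by $s$. In block form with respect to $(B,A)$, the transition matrices change from
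\[
\begin{pmatrix}*&\beta\\ s\alpha&*\end{pmatrix}\qquad\text{to}\qquad\begin{pmatrix}*&s\beta\\ \alpha&*\end{pmatrix}.
\]
The cocycle $\alpha|_{s=0}$ represents the normal vector to $\PP(N_+)$ defined by the disc, which is nonzero. So at $s=0$ the family $U'$ gives a nonsplit extension $0\to A\to W'\to B\to0$, and this is $c^-$-stable. Therefore $U'$ defines a birational morphism $X\to M_-$.

\subsection{The wall-crossing formula}
We can now compute both integrals on $X$. Using the classes of $U$, put
\[
\Gamma(v)=e^{\theta-(d-l)v}f(x+v\ee_I,\,y+v)\in H^*(X)[[v]].
\]
The sheaf $U/U'$ is a family of bundles of degree $d-l$ on $E\times C$, so $\theta(U')=\theta+(d-l)[E]$. Thus $e^\theta f$ equals $\Gamma(0)$ for $U$, and $\Gamma(-[E])$ for $U'$. Using the classes of $A\oplus B$, put
\[
G(u)=e^{\theta-lu}f(x+u\ee_J,\,y)\in H^*(Z)[[u]].
\]
Since $f$ has charge $d$, we have $\Gamma(v)|_E=G(h_+-v)$. Taking out one factor $[E]$, we obtain
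\[
\int_{M_+}e^\theta f-\int_{M_-}e^\theta f=\int_X\big(\Gamma(0)-\Gamma(-[E])\big)=-\int_E\frac{G(h_+)-G(-h_-)}{h_++h_-},
\]
where the quotient is a power series in $h_\pm$. Expand
\[
\frac1{\prod(\nu+u)}=\sum_{m\ge0}s_m^+u^{-m-1},\qquad\frac1{\prod(\mu-u)}=\sum_{m\ge0}s_m^-u^{-m-1}.
\]
By the projective bundle formula, $h_+^m(-h_-)^n$ pushes forward to $-s_m^+s_n^-$ on $Z$. So a monomial $u^N$ of $G$ contributes $\sum_{m+n=N-1}s_m^+s_n^-$, which is the coefficient of $u^{-N-1}$ in the product of the two series. Hence
\[
\int_{M_+}e^\theta f-\int_{M_-}e^\theta f=\int_Z\res_{u=0}\frac{G(u)}{\prod(\nu+u)\prod(\mu-u)}=(-1)^\kappa\int_Ze^\theta\,T(f/K),
\]
by \eqref{euler}. As $\theta(A\oplus B)=\theta(A)+\theta(B)$, Proposition \ref{wall} follows from \eqref{sign}. \qed

\section{The Hecke correspondence and the proof of part I}\label{sec:hecke}

For regular $c\in\A$ and a holomorphic germ $f$ of charge $d$, define
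\begin{align}
\widetilde V_c(f)&=R_c\Big(\frac{f(x)}{D^{2g-1}}\Big)&&\text{if }t=0,\label{A}\\
\widetilde V_c(f)&=\sum_{i=1}^rR_{c+t\ee_i}\Big(\frac{f(x,x_i)}{D^{2g-1}\prod_{j\ne i}(x_i-x_j)}\Big)&&\text{if }t>0.\label{B}
\end{align}
The points $c+t\ee_i$ have sum $d$. They are regular, because one of any two complementary subsets does not contain $i$.

\begin{theorem}\label{integrals}
We have $V_c=\widetilde V_c$ for every regular $c\in\A$.
\end{theorem}

\subsection{The two ends}
Fix $d$, and consider the convex open set
\[
\A_d=\Big\{c\in\A\;\Big|\;d-1<\sum c_i<d\Big\}.
\]
For a holomorphic germ $f(x,y)$ put
\[
\partial f(x)=\sum_{i=1}^r\frac{f(x,x_i)}{\prod_{j\ne i}(x_i-x_j)}=\frac1{2\pi\ii}\oint\frac{f(x,y)\,\mathrm dy}{\prod_j(y-x_j)} .
\]
This is a holomorphic germ with the same charge as $f$. It is the coefficient of $y^{r-1}$ in the remainder of $f$ modulo $\prod_j(y-x_j)$.

\begin{lemma}\label{ends}
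Let $a,b\in\A$ be regular, with sums $d$ and $d-1$. For $c\in\A_d$,
\[
V_c(f)=\begin{cases}V_a(\partial f)&\text{if $c$ is near $a$},\\ V_b\big(\partial(e^{-y}f)\big)&\text{if $c$ is near $b$}.\end{cases}
\]
The same identities hold for $\widetilde V$.
\end{lemma}

\begin{proof}
If $c$ is near $a$, then $t$ is near 0. So $\pardeg_cW'$ is uniformly close to $\deg W'-a_S$, which is bounded away from zero. Hence $W$ is $c$-stable if and only if it is $a$-stable after $Q$ is forgotten. Thus $M(c)$ is the bundle of one-dimensional quotients of $U_q$ over $M(a)$. On it, $\prod(y-x_j)=0$, and $y^{r-1}$ has degree 1 on the fibers. So integration along the fibers is $\partial$.

If $c$ is near $b$, then $t$ is near 1. Let $W^-=\ker(W\to Q)$. The map $W'\mapsto W'\cap W^-$ is a bijection between the subbundles of $W$ and those of $W^-$, and it lowers degrees by $\epsilon$. So $\pardeg_cW'$ is uniformly close to $\pardeg_b(W'\cap W^-)$, and $W$ is $c$-stable if and only if $W^-$ is $b$-stable. We recover $W$ from $W^-$ and the line $Q=W/W^-\subset W^-(q)/W^-$. Thus $M(c)$ is the bundle of lines in $U^-_q$ over $M(b)$, with tautological line $Q$. Integration along its fibers is $(-1)^{r-1}\partial$. The second formula follows, since $\theta(U)=\theta(U^-)-y$ and $\sigma_{r,d}=(-1)^{r-1}\sigma_{r,d-1}$.

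For $\widetilde V$, observe that $c+t\ee_i$ is near $a$ in the first case and near $b+\ee_i$ in the second, and use \eqref{period}.
\end{proof}

\subsection{Proof of Theorem \ref{integrals}}
For $r=1$ both sides are $f(0)$. Let $r\ge2$, assume the theorem in all smaller ranks, and put $\Theta_c=V_c-\widetilde V_c$.

We first show that $\Theta_c$ is the same for all regular $c\in\A_d$. The hyperplanes $c_J=l$ in $\R^r$ are pairwise distinct, and finitely many of them meet $\A_d$. So it suffices to cross one of them, at a point $c$ as in \S\ref{sec:wall}. For $i\in J$ the point $c+t\ee_i$ is regular, and the $i$th term of \eqref{B} does not jump. For $i\in I$ this point satisfies the hypothesis of Lemma \ref{jump}. Writing $h(x,y)=T(f/K)$, we obtain
\begin{align*}
\widetilde V_{c^+}(f)-\widetilde V_{c^-}(f)
&=\sum_{i\in I}R_{c|I+t\ee_i}\,R_{c|J}\Big(\frac{h(x,x_i)}{(D_ID_J)^{2g-1}\prod_{j\in I\setminus\{i\}}(x_i-x_j)}\Big)\\
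&=\widetilde V_{c|I}\,\widetilde V_{c|J}\,(h).
\end{align*}
By Proposition \ref{wall} and the inductive hypothesis, this is also the jump of $V_c(f)$.

Now let $a$ and $b$ be as in Lemma \ref{ends}. Comparing the two ends of $\A_d$ gives
\begin{equation}\label{key}
\Theta_a(\partial f)=\Theta_c(f)=\Theta_b\big(\partial(e^{-y}f)\big)
\end{equation}
for every regular $c\in\A_d$. If $f$ does not depend on $y$, then $\partial f=0$, because $r\ge2$. For such $f$, \eqref{key} says that
\[
\Theta_b\big(f\cdot\partial(e^{-y})\big)=0 .
\]
The germ $\partial(e^{-y})$ has charge $-1$, and its value at $x=0$ is $(-1)^{r-1}/(r-1)!\ne0$. So every holomorphic germ in $x$ of charge $d-1$ has the form $f\cdot\partial(e^{-y})$, and $\Theta_b=0$.

Since $d$ and $b$ were arbitrary, $\Theta$ vanishes at all regular weights with $t=0$. By \eqref{key} it also vanishes at those with $t>0$. \qed

\subsection{Proof of part I of Theorem \ref{main}}
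Let $c\in\Delta$ be regular, and write $P=P_0(c)$. The tensor product $P\times\mathrm{Jac}^0\to M(c)$ is an \'etale cover of degree $r^{2g}$. With the Poincar\'e bundle trivialized at $p$, it pulls $e^\theta f$ back to $e^{\theta+r\eta}f$. Hence $r^{2g}\int_{M(c)}e^\theta f=r^g\int_Pe^\theta f$, and Theorem \ref{integrals} gives
\begin{equation}\label{fixed}
\int_Pe^\theta f=(-1)^{\binom r2(g-1)}\,r^g\,R_c\big(f/D^{2g-1}\big)
\end{equation}
for every holomorphic germ $f$ of charge 0.

The normal bundle of $P$ in $M(c)$ is trivial. So by (P2), up to an additive constant,
\[
\ch TP=-\ch\pi_!\End U+\sum_{i<j}e^{x_i-x_j}.
\]
We have $\ch_2(\End U)=2r\ch_2(U)-c_1(U)^2$, and $c_1(U)$ is pulled back from $P$. Therefore $c_1(TP)=2r\theta+2\langle\rho,x\rangle$. By \eqref{grr}, again up to a constant,
\[
\ch(TP\oplus T^*P)=(2g-1)\sum_{i\ne j}e^{x_i-x_j},
\]
so $\widehat A(P)=(D/w)^{2g-1}$. The Todd class is $e^{c_1(TP)/2}\widehat A(P)$, and Hirzebruch--Riemann--Roch gives
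\[
\chi(P,\LL(k;\lambda))=\int_Pe^{\kk\theta+\langle\lala,x\rangle}\Big(\frac{D(x)}{w(x)}\Big)^{2g-1}.
\]
Dividing $\theta$ and the $x_i$ by $\kk$ divides the integral by $\kk^{\dim P}$. Since $\dim P=(2g-1)\binom r2+(r-1)(g-1)$, we get from \eqref{H} and \eqref{fixed}
\[
\chi(P,\LL(k;\lambda))=\kk^{(r-1)(g-1)}\int_Pe^\theta D^{2g-1}H=\tilde N_{r,k}\,R_c(H).
\]
This proves (I). The argument uses no relation between $c$ and $\lambda/k$, so (I) holds for every regular $c\in\Delta$ and every $\LL(k;\lambda)$. \qed

\section{Verlinde sums and the proof of part II}\label{sec:sum}

\begin{lemma}\label{sum}
Let $n$ be a positive integer, and let $c\in\R^r$ be regular with integer sum $d$. Let $F$ be a meromorphic function on $\C^r$ of charge $d$ such that
\begin{enumerate}
\item[(a)] $F$ is $2\pi\ii n$-periodic in each variable, and has poles only on the hyperplanes $x_i-x_j\in2\pi\ii n\Z$;
\item[(b)] for each nontrivial $J$, the function $e^{-uc_J}F(x+u\ee_J)$ stays bounded as $\mathrm{Re}\,u\to\pm\infty$, locally uniformly for $x$ off these hyperplanes.
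\end{enumerate}
Then $R_c(F)=\sum_mF(2\pi\ii m)$, where $m$ runs over the $r$-tuples of distinct elements of $\Z/n\Z$, taken modulo simultaneous translation.
\end{lemma}

\begin{proof}
The case $r=1$ is the definition. Let $r>1$. Fix $x'=2\pi\ii(m_1,\dots,m_{r-1})$, with the $m_i$ distinct modulo $n$, and consider
\[
\frac{e^{-\lfloor c_r\rfloor z}}{1-e^z}\,F(x',z)=\frac{e^{\{c_r\}z}}{1-e^z}\cdot e^{-c_rz}F(x',z)
\]
as a function on the cylinder $\C/2\pi\ii n\Z$. It tends to zero at both ends, by (b) and because $0<\{c_r\}<1$. So its residues add up to zero. Its poles lie at the points $z=2\pi\ii m_r$ with $m_r\in\Z/n\Z$. The residue there is $F_i(x')$ if $m_r=m_i$ for some $i<r$, and $-F(x',2\pi\ii m_r)$ otherwise. Thus
\[
\sum_{m_r\ne m_1,\dots,m_{r-1}}F(x',2\pi\ii m_r)=\sum_{i<r}F_i(x').
\]

By \eqref{rec} and induction, it remains to check that $(c^i,F_i)$ satisfies the hypotheses. Condition (a) is clear. For (b), write the residue defining $F_i$ as an integral over a small circle in $v$. Shifting $x'$ by $u\ee_J$ shifts $(x',x_i+v)$ by $u\ee_{J'}$, where $J'=J\cup\{r\}$ if $i\in J$, and $J'=J$ otherwise. Since $(c^i)_J=c_{J'}$, condition (b) for $F$ implies (b) for $F_i$.
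\end{proof}

We apply the lemma to $H$, with $n=\kk$. Condition (a) holds because $\lambda$ is integral, and because $w^2$ and $e^{\langle\rho,x\rangle}/w=\prod_{i<j}(1-e^{x_j-x_i})^{-1}$ are $2\pi\ii$-periodic in each variable.

Exactly $|J|(r-|J|)$ factors of $w((x+u\ee_J)/\kk)$ depend on $u$, and each grows like $e^{|\mathrm{Re}\,u|/2\kk}$. Since $2g-1\ge1$, condition (b) holds whenever
\begin{equation}\label{window}
\big|(\lala-\kk c)_J\big|<\tfrac12|J|(r-|J|)\qquad\text{for all nontrivial }J.
\end{equation}
These inequalities define an open set of points $c$, which clearly contains $\lala/\kk$. It also contains $a=\lambda/k$. Indeed,
\[
\lala-\kk a=\rho-ra=\sum_{i<j}\Big(\frac12-(a_i-a_j)\Big)\alpha^{ij}.
\]
Since $a\in\Delta$, every coefficient lies strictly between $-\frac12$ and $\frac12$. Moreover, $(\alpha^{ij})_J$ is $\pm1$ for exactly $|J|(r-|J|)$ of these roots, and is zero for the others.

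Consequently, we may move $c$ and $\widehat c$ within their chambers so that both satisfy \eqref{window}. This does not change $R_c$ or $R_{\widehat c}$, and Lemma \ref{sum} gives
\[
R_c(H)=\sum_mH(2\pi\ii m)=R_{\widehat c}(H).
\]
This proves (II).

Finally, normalize $m_r=0$ and put $\xi=m/\kk$. We have $w(2\pi\ii\xi)=\prod_{i<j}2\ii\sin\pi(\xi_i-\xi_j)$ and $(-1)^{g-1}\ii^{1-2g}=-\ii$. So $\tilde N_{r,k}\sum_mH(2\pi\ii m)$ is the sum \eqref{ver}, and (I) becomes
\[
\chi(P_0(c),\LL(k;\lambda))=\Ver(k,\lambda).
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
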